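\documentclass[12pt]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\sd}{\chi'_{sd}}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\title{Sum-distinguishing edge coloring of regular graphs to within one color}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring of a graph $G$ with colors $1,\ldots,k$ is sum-distinguishing if the sums of the colors at the vertices are pairwise distinct. The least possible $k$ is denoted by $\sd(G)$. If $G$ is $d$-regular on $n$ vertices, then counting the possible sums gives $\sd(G)\ge d+\lceil (n-1)/d\rceil$. We prove that $\sd(G)\le d+\lceil n/d+1/\log n\rceil$ whenever $n$ is large and $d\ge(\log n)^C$, where $C$ is an absolute constant. Thus in this range the counting bound is never off by more than one, and it is exact unless $n/d$ is close to an integer. This is an analogue for sums of the bound conjectured by Burris and Schelp for sets. It was previously known for $d\ge 2n/3$ and $n$ even.
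\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are natural. Colors are positive integers, and an interval of colors consists of the integers in that interval. An \emph{edge-$k$-coloring} of a graph $G$ gives each edge a color from $[1,k]$ so that adjacent edges get different colors. A color is \emph{missing} at a vertex if no edge at that vertex has it.

An edge-$k$-coloring is \emph{vertex-distinguishing} if no two vertices see the same set of colors, and \emph{sum-distinguishing} if no two vertices see the same sum of colors. The least $k$ for which such colorings exist are denoted by $\chi'_{vd}(G)$ and $\sd(G)$, respectively. Clearly $\chi'_{vd}(G)\le\sd(G)$.

Counting the available sets gives a lower bound on $\chi'_{vd}(G)$, and Burris and Schelp~\cite{BS} conjectured that one further color always suffices. Balister, Kostochka, Li and Schelp~\cite{BKLS} proved this when $\Delta(G)\ge\sqrt{2|V(G)|}+4$ and $\delta(G)\ge5$; see~\cite{GSWZ} for more recent bounds. There is a counting bound for sums as well. A sum of $d$ distinct colors from $[1,d+r]$ takes one of $rd+1$ values. So every $d$-regular graph $G$ on $n$ vertices satisfies
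\[
\sd(G)\ \ge\ \sigma(n,d):=d+\left\lceil\frac{n-1}{d}\right\rceil .
\]
Much less is known about this bound. Mah\'eo and Sacl\'e (see~\cite{GSW}) showed that for $n\ge3$, the value of $\sd(K_n)$ is $n$ if $n$ is odd and $n+1$ if $n$ is even. Gao, Shan and Wang obtained the following.

\begin{thm}[Gao, Shan and Wang~\cite{GSW}]\label{gsw}
Fix $\ve>0$, and let $G$ be a $d$-regular graph of sufficiently large even order $n$. If $d\ge(1+\ve)n/2$, then $\chi'_{vd}(G)=d+2$. If $d\ge2n/3$, then $\sd(G)=d+2$.
\end{thm}

If the coloring need not be proper, the corresponding parameter is the irregularity strength. Faudree and Lehel~\cite{FL} conjectured that it is at most $n/d+O(1)$ for $d$-regular graphs with $d\ge2$, and Przyby{\l}o and Wei~\cite{PW} proved the bound $(1+o(1))n/d+O(1)$ as $d\to\infty$. We show that for proper colorings the counting bound is correct to within one, down to polylogarithmic degree.

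\begin{thm}\label{main}
There are constants $C$ and $n_0$ such that every $d$-regular graph $G$ on $n\ge n_0$ vertices with $d\ge(\log n)^C$ satisfies
\[
\sd(G)\le d+\left\lceil \frac nd+\frac1{\log n}\right\rceil .
\]
\end{thm}

\begin{cor}
Under the same assumptions, $\sd(G)\in\{\sigma(n,d),\sigma(n,d)+1\}$. Moreover, $\sd(G)=\sigma(n,d)$ whenever the fractional part of $n/d$ lies in $(1/d,\,1-1/\log n]$.
\end{cor}

Complete graphs show that both values occur. The corollary contains Theorem~\ref{gsw}: every large non-complete $d$-regular graph with $d\ge(1+\ve)n/2$, of either parity, has $\chi'_{vd}(G)=\sd(G)=d+2$. The constant $1/2$ is best possible for sums, since $\sigma(n,d)\ge d+3$ when $n\ge2d+2$. Our argument does not cover $d<(\log n)^C$.

Theorem~\ref{main} leaves only $O(d)$ of the possible sums unused, however large $n$ is. As in~\cite{GSW}, we start from a coloring whose sums are known and move selected edges to new colors. The first selection uses the random threshold rule of Frieze, Gould, Karo\'nski and Pfender~\cite{FGKP}, whose degree distribution was studied further in~\cite{AW,FLP}; see also~\cite{MPS}. It spreads the sums almost evenly over the whole range. We then give most vertices prescribed sums by recoloring their edges to a small set $B$, as is done for the irregularity strength in~\cite{PW}. The main new ingredient is an absorber, in the sense of~\cite{RRS}, which removes the resulting errors in $B$ without spending any further sums. It consists of pairs of vertices that can exchange their sums, and each exchange transfers a fixed amount between two vertices of $B$.

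Section~2 collects the tools and treats the case where $n/d$ is polylogarithmic. Section~3 proves Theorem~\ref{main}.

\section{Preliminaries}

Throughout, $n$ is sufficiently large, $\ell=\log n$ and $M=d+1$. The notation $\tO(\cdot)$ hides a factor $\ell^{O(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $e^{-\Omega(\ell^3)}$. We intersect polynomially many such events without comment.

\begin{thm}[Vizing~\cite{V}, McDiarmid~\cite{M72}]
Every graph of maximum degree $d$ has an edge-$(d+1)$-coloring in which the sizes of the color classes differ by at most one.
\end{thm}

We call such a coloring \emph{balanced}. In a balanced coloring of a $d$-regular graph on $n$ vertices, each vertex $v$ misses exactly one color $m(v)$, and each color is missing at $n/M\pm2$ vertices. Under any edge coloring, the \emph{value} of a vertex is the sum of its colors minus $\binom M2$. So under a balanced coloring the value of $v$ is $M-m(v)$.

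The \emph{codegree} of two vertices of a hypergraph is the number of edges that contain both.

\begin{thm}[Molloy and Reed~\cite{MR}]\label{mr}
A $4$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $c\le\Delta/2$ can be partitioned into $\big(1+O((c/\Delta)^{1/4}\log^4(\Delta/c))\big)\Delta$ matchings.
\end{thm}

We use Chernoff's bound and the bounded differences inequality, the latter also for random permutations; see~\cite{M98}. Chernoff's bound also applies to trials revealed in sequence whose conditional success probabilities are bounded on the relevant side. It applies as well to sums with a dependency graph of bounded degree, since these split into boundedly many independent sums. We need one further inequality.

\begin{thm}[Boucheron, Bousquet, Lugosi and Massart~\cite{BBLM}]\label{bblm}
Let $X$ be a function of independent random variables, let $X_i$ be its value after the $i$th variable is resampled, and let $V=\sum_i(X-X_i)^2$. Then $\|X-\E X\|_q=O(\sqrt q\,\|\sqrt V\|_q)$ for all $q\ge2$, with an absolute implied constant.
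\end{thm}

Now we describe the threshold rule. Let $R$ be a graph on $n$ vertices, and give its vertices independent uniform numbers $x_v\in[0,1]$. An edge $uv$ of $R$ is \emph{switched} if $x_u+x_v>1$. Let $Z(v)$ be the number of switched edges at $v$. This is the number of points $1-x_u$, $u\in N_R(v)$, that lie below $x_v$. Hence $Z(v)$ is uniform on $\{0,\ldots,d_R(v)\}$.

\begin{lem}\label{window}
Suppose that all degrees of $R$ are $D-1$ or $D$, where $D\ge\ell^5$.
\begin{enumerate}
\item[\rm(i)] W.o.p., $Z(v)=Dx_v+\tO(\sqrt D)$ for all $v$.
\item[\rm(ii)] Let $X$ be a fixed set of at least $D/100$ vertices, and let $I$ be a set of $m\ge\ell^4$ consecutive integers. W.o.p., at most $(m+O(\ell^2\sqrt m))|X|/D$ vertices $v\in X$ have $Z(v)\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal E$ be the event that, for every $v$, every real interval of length $y$ in $[0,1]$ contains $Dy+O(\ell^2\sqrt{Dy}+\ell^4)$ of the points $1-x_u$, $u\in N_R(v)$. It holds w.o.p.\ by Chernoff's bound, and it implies (i).

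For (ii), let $h=\lceil\ell^2\sqrt m\rceil$. Take $h$ vertices of $X$ and condition on the numbers of all other vertices. If $\mathcal E$ holds and $Z(v)\in I$ for one of the $h$ vertices $v$, then $x_v$ lies in an interval that is determined by the conditioning and contains at most $m+2h$ of the points of $v$. This interval has length at most $q=(m+O(\ell^2\sqrt m))/D$. So the number $N$ in question satisfies $\E[\binom Nh\mathbf 1_{\mathcal E}]\le(|X|q)^h/h!$. By Markov's inequality,
\[
\Pr\big[\mathcal E\text{ and }N\ge(1+\ell^2/\sqrt m)|X|q+h\big]\le(1+\ell^2/\sqrt m)^{-h}\le e^{-\ell^4/2}.\qedhere
\]
\end{proof}

The next lemma settles Theorem~\ref{main} for very dense graphs.

\begin{lem}\label{small}
Fix $C$. Let $G$ be $d$-regular on $n$ vertices, and let $r$ be an integer with $2\le r\le\ell^C+1$ and $n\le(r-1/\ell)d$. Then $\sd(G)\le d+r$.
\end{lem}

\begin{proof}
Let $k=d+r=M+r-1$. Take a balanced coloring, and let $R$ consist of the edges with colors in $[1,r-2]$. Apply the threshold rule to $R$ and add $M$ to the color of each switched edge. The coloring stays proper and does not use $k$. We will recolor a matching with $k$.

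Take further independent uniform numbers $x'_v$. Say that $v$ has type $1$ if $x_v>x'_v$ and type $0$ otherwise, and let $T(v)$ be $Z(v)$ plus the type of $v$. Except at the $O(r^2)$ vertices with $m(v)\le r-2$, the variable $T(v)$ is uniform on $\{0,\ldots,r-1\}$. By bounded differences, we can fix all these numbers so that $T$ takes each value $n/r\pm n^{0.6}$ times and each vertex has $d/2\pm n^{0.6}$ neighbors of each type.

Now permute the colors in $[r-1,M]$ uniformly at random. The value of $v$ is $p(v)=M-m(v)+MZ(v)$. Call an edge $e=uv$ \emph{usable} if its color $c$ is in $[r-1,M]$ and $m(u)\ne m(v)$. Put $t(e)=k-c$. Recoloring $e$ with $k$ gives its ends the distinct values $p(u)+t(e)$ and $p(v)+t(e)$, which we call the \emph{values of $e$}. The following holds w.o.p.
\begin{quote}
$(*)$ For each vertex $v$ and integer $s$, only $\tO(1)$ usable edges $e=uv$ have $p(u)\pm t(e)=s$. Any two integers are the values of only $\tO(1)$ usable edges.
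\end{quote}
To see this, ignore the $O(r^2)$ vertices whose missing colors are not permuted. An edge in the first statement imposes one equation on the images of two colors, namely its own color and the color missing at $u$. An edge in the second imposes two equations on the images of three colors. For $j=\lceil r\ell^3\rceil$, the expected number of sets of $j$ such edges with disjoint color sets is at most $\binom dj(2/M)^j$ or $\binom{nd}j(2/M)^{2j}$, respectively. Both are at most $e^{-\ell^3}$. In any outcome, each color is involved in $O(r)$ edges that satisfy the equations, so $(*)$ follows.

Let $\omega=\lfloor n^{0.95}\rfloor$ and $\beta=1/(2r\ell)$. Call $v$ \emph{inner} if $3\omega\le m(v)\le M-3\omega$. All but $O(r\omega)$ vertices are inner. A usable edge $e$ between inner vertices is \emph{main} if either both ends have type $0$ and $\omega<t(e)\le2\omega$, or both have type $1$ and $M-\omega<t(e)\le M$. A main edge gives its end $u$ a value in $[MT(u),MT(u)+M)$. Thus, w.o.p.:
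\begin{itemize}
\item every inner vertex meets $(1+\tO(n^{-0.05}))\omega/2$ main edges;
\item every integer is a value of at most $(1-2\beta+n^{-0.05})\omega/2$ main edges.
\end{itemize}
For the second bound, only $n/r+n^{0.6}$ vertices $u$ can receive a given value. Each has a suitable missing color with probability at most $\omega/(M-r)$, and then the required edge leads to a vertex of the same type with probability $1/2+O(n^{-0.3})$. Also $n/(rM)\le1-2\beta$. Concentration holds because a transposition of two colors changes either count by $O(r)$, provided that in the second count we do not require the other end to be inner. Fix the permutation.

Put each vertex in a set $Q$ independently with probability $\eta=n^{-0.01}$. Each integer equals $p(v)$ for at most $r+2$ vertices. So we can choose a random set $F\supseteq p(Q)$ that contains each integer independently with probability $\beta$. Let $H$ be the $4$-uniform hypergraph whose edges consist of the two ends and the two values of a main edge, where the ends are outside $Q$ and the values are outside $F$. By $(*)$ and bounded differences, there is an outcome with the following properties.
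\begin{itemize}
\item Each inner vertex outside $Q$ has degree $(1\pm n^{-0.04})(1-\eta)(1-\beta)^2\omega/2$ in $H$. Each integer has degree at most $(1+n^{-0.04})(1-2\beta)(1-\beta)\omega/2$, which is smaller.
\item Only $\tO(\eta^2n)$ vertices of $Q$ share their value $p$ with another vertex of $Q$.
\item Every vertex is joined to $Q$ by at least $\eta\beta^2d/2$ usable edges whose values both lie in $F\setminus p(Q)$.
\end{itemize}
The codegrees of $H$ are $\tO(1)$. By Theorem~\ref{mr}, $H$ has a matching that covers all but $O(n^{0.96})$ vertices of $V(G)\setminus Q$. Recolor the corresponding edges with $k$.

Let $L$ consist of the uncovered vertices outside $Q$ and the vertices in the second item, so $|L|=\tO(n^{0.98})$. For each vertex of $L$ in turn, recolor with $k$ an edge from the third item that leads to an unused vertex of $Q\setminus L$ and has two unused values. By $(*)$, only $\tO(n^{0.98})<\eta\beta^2d/2$ edges are excluded, so this is possible. The vertices that remain uncovered have distinct values in $p(Q)$, and all other vertices have distinct values outside $p(Q)$.
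\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $r=\lceil n/d+1/\ell\rceil$ and $k=d+r$. Then $d/\ell\le rd-n\le2d$, and the possible values of a vertex are $0,\ldots,rd$. By Lemma~\ref{small} we may assume $r-1\ge\ell^C$. In this section the powers of $\ell$ hidden in $\tO(\cdot)$ do not depend on $C$. We take $C$ large enough that they are absorbed by the small powers of $D$ below.

\step{Initial Step: Parameters}

Let $D=\min\{M,r-1\}$ and $a=\max\{M,r-1\}$. Then
\[
D\ge\ell^C,\qquad k=a+D,\qquad n=aD+O(a).
\]
The \emph{bottom zone} is the interval of colors $[1,D]$, and the \emph{top zone} is $(a,k]$. Between them lie either the \emph{fixed colors} $(D,M]$ or the \emph{gap} $(M,a]$. Put
\[
\delta=D^{-1/200},\quad \theta=\delta^{1/13},\quad \eta=\delta^{10},\quad w=\lceil\delta^{-3}\rceil,\quad g=\lceil\delta^{10}a\rceil .
\]
We are in the \emph{sparse case} if $a>\theta^{-10}M$, and in the \emph{dense case} otherwise. Let $\Lambda=a$ in the sparse case and $\Lambda=d$ in the dense case, and put $\lambda=\theta^2\Lambda$. In both cases $\delta a=O(\theta\lambda)$. In the sparse case, also $d+\sqrt n=O(\theta^3\lambda)$.

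We will assign $n$ distinct \emph{targets} to the vertices. Step~5 brings most values close to their targets, Step~6 makes them exact outside a small set $B$, and Step~7 corrects $B$.

\step{Step 1: Spread the values}

Let $\varphi_0$ be a balanced coloring whose colors have been permuted uniformly at random. Let $R$ consist of the edges with colors in the bottom zone. Apply the threshold rule to $R$, and obtain the edge-$k$-coloring $\varphi_1$ by adding $a$ to the color of each switched edge. A color is \emph{free} on an edge if it is missing at both ends under $\varphi_1$.

Call $v$ \emph{low} if $x_v\le1/2$, and \emph{high} otherwise. Let $B=\{v:|x_v-1/2|<\theta\}$ and $A=V(G)\setminus B$, and let $B^-$ and $B^+$ be the low and the high part of $B$. W.o.p., $|B^\pm|=(1+o(1))\theta n$. No edge from a low vertex of $A$ to $B$ is switched, and no edge between low vertices is switched. The maps $c\mapsto k+1-c$ and $x\mapsto1-x$ turn the construction into one of the same kind, with low and high exchanged. So each statement about low vertices has a mirror image with the same proof, and we use both.

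In the sparse case, call $uv$ a \emph{half edge} if $|x_u+x_v-1|\le1/(8M)$ and $|x_u-x_v|\ge1-6\eta$. In the dense case there are no half edges. A half edge $e$ will later get a color close to $\varphi_0(e)+a/2$. Accordingly, define $Z'(v)$ like $Z(v)$, but count each half edge as $1/2$. Put
\[
p(v)=M-m(v)+aZ'(v),\qquad N(t)=|\{v:p(v)\le t\}|.
\]
Apart from the half edges, $p(v)$ is the value of $v$ under $\varphi_1$.

\begin{claim}\label{local}
The following hold w.o.p.
\begin{enumerate}
\item[\rm(a)] For each vertex $v$, interval of colors $\Gamma\subseteq[1,M]$ and real interval $I\subseteq[0,1]$, the number of edges $vu$ with $\varphi_0(vu)\in\Gamma$ and $x_u\in I$ is $|\Gamma||I|+\tO(\sqrt{|\Gamma||I|}+1)$.
\item[\rm(b)] If $uv$ is an edge with $x_u,x_v\in[\eta,1-\eta]$, then any $\lceil\delta^{-40}\rceil$ consecutive colors, none of them fixed, include at least $\delta^{-19}$ colors that are free on $uv$.
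\item[\rm(c)] Let $e_1,e_2$ be adjacent edges with low ends. Suppose that $c_1+i$ and $c_2-i$ lie in $(M,k]$ for $0\le i\le\delta^{-40}$. Then for at least $\delta^{-19}$ of these $i$, the color $c_1+i$ is free on $e_1$ and $c_2-i$ is free on $e_2$.
\item[\rm(d)] If $vb$ is an edge with $0.09\le x_v\le0.21$ and $b\in B$, then each zone has at least $D/30$ colors that are free on $vb$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is Chernoff's bound. For the rest, condition on $\varphi_0$ and on the numbers at the ends of the given edges. Gap colors are always free. For $c\in[1,D]$, let $vz$ be the edge at $v$ with $\varphi_0(vz)=c$. Then $c$ is missing at $v$ if $x_z>1-x_v$, and $c+a$ is missing at $v$ otherwise. If there is no such edge, both are missing. So, with $O(1)$ exceptions, each color or pair of colors is free with probability at least $\eta^2$ in (b), at least $1/16$ in (c), and at least $0.04$ in (d). Each number $x_z$ affects $O(1)$ of these events, so Chernoff's bound applies.
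\end{proof}

By (a), each vertex meets $\tO(1)$ half edges.

\begin{claim}\label{cdf}
With probability $1-o(1)$, we have $N(t)=\E N(t)+\tO(\sqrt n)$ for all $t$, and $N(t)=\E N(t)+\tO(\sqrt{\eta n})$ for all $t\le3\eta n$. Here the expectation is over the numbers $x_v$. In particular,
\begin{equation}\label{rough}
N(t)=t+\tO(a)\qquad(0\le t\le rd).
\end{equation}
\end{claim}

\begin{proof}
Resampling $x_u$ changes $p(v)$ by at most $a$ for $v\in N_R(u)$, and not at all for the other vertices $v\ne u$. If $p(v)$ crosses $t$, then $Z(v)=t/a+\tO(1)$. By Lemma~\ref{window}(ii), w.o.p.\ only $\tO(1)$ vertices of $N_R(u)$ have this property. So the quantity $V$ in Theorem~\ref{bblm} is $\tO(n)$ w.o.p., and it is always at most $n^3$.

Now let $t\le3\eta n$. By Lemma~\ref{window}(i), w.o.p.\ only vertices with $x_v\le4\eta$ are counted, both before and after a resampling. Then $N(t)$ changes only if the old or the new $x_u$ lies outside $[5\eta,1-5\eta]$. Hence $V=\tO(\eta n)$ w.o.p.

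Theorem~\ref{bblm} with $q=\ell^{3/2}$, Markov's inequality and a union bound over $t\in\frac12\mathbb Z\cap[0,rd]$ give the first two estimates. Finally, \eqref{rough} follows because $Z(v)$ is uniform, $n=aD+O(a)$ and $\sqrt n=O(a)$.
\end{proof}

\step{Step 2: Find edges for the absorber}

Let $2^J$ be the largest power of two not exceeding $\Lambda/100$. Put $t_j=2^J+2^j$ for $0\le j<J$, and $t_J=2^J$. Give each vertex an independent random sign $\ve_v=\pm1$. Let $P=\{v:0.1D\le Z(v)\le0.2D\}$. Divide the integers in $[0.1D,0.2D]$ into \emph{windows} of $w$ consecutive integers, discarding the remainder.

For $v\in P$ and $0\le j\le J$ we define the \emph{$j$-options} of $v$. These are edges to $B$ whose color we will be able to change by exactly $\ve_vt_j$. In the sparse case, every edge from $v$ to $B$ is a $j$-option.

In the dense case, for each sign $\ve$ take $\lfloor D/400\rfloor$ consecutive colors as follows.
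\begin{itemize}
\item If $D\le d/2$, take the first colors of the top zone for $\ve=1$, and the last colors of the bottom zone for $\ve=-1$.
\item If $D>d/2$, take the colors that follow $\lfloor D/2\rfloor$.
\end{itemize}
Let $W_{j,\ve}$ consist of those of them that lie in one residue class modulo $2J+2$, where different pairs $(j,\ve)$ use different classes. An edge $e$ from $v$ to $B$ is a $j$-option if the color $\varphi_1(e)+\ve_vt_j$ lies in $W_{j,\ve_v}$ and is free on $e$.

\begin{claim}\label{options}
W.o.p.\ the following holds for all $b\in B$, all $j$ and both signs $\ve$. For all but an $o(1)$ fraction of the windows, there are $\Omega(w/\ell)$ vertices $v$ of sign $\ve$, with $Z(v)$ in the window, such that $vb$ is a $j$-option.
\end{claim}

\begin{proof}
Let $\mathcal C$ be the set of fixed colors if $D\le d/2$, and the bottom zone otherwise. Condition on $R$ and on the signs. Let $X$ be the set of neighbors $v$ of $b$ with $\ve_v=\ve$ and $\varphi_0(vb)\in\mathcal C$. This set is determined by the conditioning, and w.o.p.\ $|X|\ge d/5$. Apply Lemma~\ref{window}(ii) to a partition of $[0,D]$ into intervals of length $w$ that includes the windows. It shows that all but an $o(1)$ fraction of the windows contain $Z(v)$ for at least $|X|w/(2D)$ vertices $v\in X$. This settles the sparse case.

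In the dense case, condition also on the numbers $x_v$. The order of the color classes inside $R$, and that of the classes outside $R$, are still uniformly random. Claim~\ref{local}(d) does not depend on these orders. Fix a window as above. For each $c\in W_{j,\ve}$ in turn, reveal first the class whose $\varphi_0$-color is $c-\ve t_j$; this color lies in $\mathcal C$. Then reveal the class of $R$ whose $\varphi_0$-color is $c$ or $c-a$. All these colors are distinct, and at most $D/200$ classes are revealed in total.

W.o.p., at least half of the vertices of $X$ in our window remain unrevealed throughout. As long as this holds, the first class joins $b$ to one of them with conditional probability $\Omega(w/D)$. By Claim~\ref{local}(d), the second class then makes $c$ free on this edge with conditional probability at least $1/50$. There are $\Omega(D/\ell)$ trials, so Chernoff's bound finishes the proof.
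\end{proof}

Fix $\varphi_0$, the numbers $x_v$ and the signs so that the three claims hold, and so that Lemma~\ref{window} holds for the sets to which we apply it. Each of these sets depends only on $\varphi_0$ and the signs.

\step{Step 3: Assign the targets}

We first perturb $p$. Let $z(v)=\min\{Z'(v),D-Z'(v)\}/D$, and let $U_v$ be uniform on $[-1/2,1/2]$. Independently for each vertex, define
\[
Y(v)=\begin{cases}
p(v)&\text{if }z(v)<2\eta,\\
p(v)+aU_v&\text{if }2\eta\le z(v)<4\eta,\\
a(I(v)+U_v)&\text{if }z(v)\ge4\eta.
\end{cases}
\]
Here $I(v)$ is the sum of two independent integers. The first is $p(v)/a$ rounded up or down at random so that its mean is $p(v)/a$. The second, $\zeta_v$, is uniform on $\{-2w,\ldots,2w\}$ with probability $\min\{1,z(v)/\eta-4\}$, and is $0$ otherwise. Thus $\E Y(v)=p(v)$.

Let $\tau_0=\lfloor(rd-n)/2\rfloor$. Order the vertices by increasing $Y$, and give the $i$th vertex the target $\tau(v)=\tau_0+i$. If necessary, increase the last target by one so that $\sum_v\big(\tau(v)+\binom M2\big)$ is even. Put
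\[
\nu(y)=\tau_0+\sum_v\Pr[Y(v)\le y]-y .
\]

\begin{claim}\label{targets}
We have $\nu(y)=\tO(a)$ for $0\le y\le rd$, and w.o.p.\ the following hold.
\begin{enumerate}
\item[\rm(a)] $\tau(v)=Y(v)+\tO(a)$ for all $v$. If $z(v)\ge2\eta$, then $\tau(v)=Y(v)+\nu(Y(v))+o(\lambda)$.
\item[\rm(b)] If $v$ is low and $z(v)<2\eta$, then $\tau(v)-p(v)\ge d/(5\ell)$.
\item[\rm(c)] In the sparse case, $\tau(v)-Y(v)\ge a/20$ if $x_v<7\eta$ and $Z'(v)>0$. Also $\tau(v)-Y(v)=a(1/2-x_v)+o(\lambda)$ if $7\eta\le x_v\le1-7\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
For fixed $y$, the probability that $Y(v)\le y$ is a function of $p(v)$ of total variation $O(1)$. So the estimates of Claim~\ref{cdf} carry over to $\sum_v\Pr[Y(v)\le y]$. The variable $\zeta_v$ is symmetric, and the probability with which it is used varies by $O(w/(\eta D))$ across the relevant range of $Z'$. Hence, when $Z'$ is uniformly distributed, $\zeta_v$ changes the expected number of vertices with $Y(v)\le y$ by only $O(aw^2/(\eta D))=o(\lambda)$. The rest of the perturbation moves each vertex by at most $2a$. Now~\eqref{rough} gives $\nu(y)=\tO(a)$. Only $O(wa)$ of the events $Y(v)\le y$ are undetermined. So w.o.p., for all $y$, the number of them that occur is within $\tO(\sqrt{wa})=o(\lambda)$ of its mean. This gives (a).

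Consider (b) in the dense case. Write $t=ja+y$ with $0\le y<a$ and $t\le3\eta n$. As $Z(v)$ is uniform and $\varphi_0$ is balanced,
\[
\E N(t)\ge\frac{jn+\min\{y,M\}(n/M-2)}{D+1}\ge t-O(\eta a+M/D).
\]
By Claim~\ref{cdf}, $N(t)\ge t-o(d/\ell)$. Every vertex $u$ with $p(u)<p(v)$ has $Y(u)=p(u)$. So $\tau(v)\ge\tau_0+N(p(v)-1)$, which proves (b).

Now consider the sparse case, where $R=G$. In the following computation the numbers $x_v$ are random again. Let $y_1<\dots<y_d$ be the points $1-x_u$ for $u\in N_G(v)$, and let $h=1/(8M)$. Recall that $\E y_i=i/M$. If $x_v<y_{j+1}-h$, then $Z'(v)\le j$. Therefore
\begin{equation}\label{first}
\Pr[Z'(v)\le j]\ge(j+7/8)/M .
\end{equation}
If $x_v<\min\{y_{j+1}+h,\,y_{j+2}-h\}$ and $x_v\le2.9\eta$, then $Z'(v)\le j+1/2$. We have $\Pr[y_{j+2}-y_{j+1}<2h]\le2dh\le1/4$, so the minimum has mean at least $(j+1)/M+h/2$. For $j\le2.5\eta M$, it is below $2.9\eta$ w.o.p. Together with~\eqref{first}, this gives
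\begin{equation}\label{second}
\Pr[Z'(v)\le z]\ge(z+1/17)/M\qquad(0\le z\le2.5\eta M).
\end{equation}

Let $Y^*$ be $Y(v)/a$ computed without $\zeta_v$ and without the term $M-m(v)$ in $p(v)$. The latter term is less than $M$, and it affects the rounding with probability at most $M/a$. So for $y\ge M$, these two omissions amount to shifting $y$ by at most $M$ and changing $n\Pr[Y(v)\le y]$ by $o(\lambda)$. We claim that
\[
\Pr[Y^*\le z]\ge(z+1/17)/M\qquad(0\le z\le9\eta M).
\]
For $z<2\eta D$ this follows from~\eqref{second}. For larger $z$, the event $Z'(v)+U_v\le z$ implies $Y^*\le z$, apart from an event of negligible probability. We average over $U_v$, using~\eqref{second} if $z\le2.4\eta M$ and~\eqref{first} otherwise. This proves the claimed bound. For $6\eta M\le z\le(1-6\eta)M$ the half edges play no role, and $\Pr[Y^*\le z]=(z+1/2)/M$ up to a negligible error.

Since $n/M=a-a/M+O(1)$ and $\tO(\sqrt n)=o(\lambda)$, these two estimates give $\nu(y)\ge a/19$ for $M\le y\le8\eta aM$, and $\nu(y)=a/2-y/M+o(\lambda)$ in the middle range. Part (c) follows, as $Y(v)/(aM)=x_v+\tO(D^{-1/2})$. This also gives (b) when $Z'(v)>0$.

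Finally, \eqref{first} gives $\E N(d/(5\ell))=\Omega(a/\ell)$, so $N(d/(5\ell))\ge M$. Hence a vertex with $Z'(v)=0$ either has $p(v)\le d/(5\ell)$, or has $p(v)<M$ and rank greater than $M$. In both cases (b) holds, because $\tau_0\ge d/(2\ell)-1$.
\end{proof}

\step{Step 4: Build the absorber}

The following choices are independent of Step~3 and of each other. Each $v\in P$ picks a uniformly random \emph{index} $j\in[0,J]$. Some vertices then pick an edge to $B$, called their \emph{anchor}.
\begin{itemize}
\item In the sparse case, each $v\in A$ with $7\eta\le x_v\le1-7\eta$ picks a uniformly random edge to $B$. This includes all of $P$.
\item In the dense case, each $v\in P$ of index $j$ picks each of its $j$-options with probability $1/(\theta D)$, and picks nothing with the remaining probability. By Claim~\ref{local}(a), it has fewer than $\theta D$ such options.
\end{itemize}
W.o.p., each vertex of $B$ meets $O(1/\theta)$ anchors.

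For an integer $i$ in a window, the \emph{cell} $V_i$ is the set of vertices with $I(v)=i$. By~\eqref{rough}, its expected size is $(1+\tO(1/w))a$, so w.o.p.\ $a/2\le|V_i|\le2a$. The targets of $V_i$ are consecutive. Given the cells, they are assigned by independent uniformly random bijections. In each cell and for each $j$, select $\lfloor a/\ell^2\rfloor$ pairs of targets that differ by $t_j$. We do this greedily, without looking at the bijections, so that all selected pairs are disjoint.

Suppose that a pair selected for $j$ consists of $\tau(v)$ and $\tau(v')=\tau(v)+t_j$, where $v,v'\in P$ have index $j$, signs $\ve_v=1$ and $\ve_{v'}=-1$, and anchors $vb$ and $v'b'$. Then we draw a \emph{$j$-arc} from $b'$ to $b$. Put $K=1/(\theta\ell^{15})$.

\begin{claim}\label{cuts}
With probability $1-o(1)$, for every $j$ and every $S\subseteq B$, at least $K\min\{|S|,|B\setminus S|\}$ of the $j$-arcs enter $S$.
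\end{claim}

\begin{proof}
Fix $j$ and $S$ with $1\le|S|\le|B|/2$; the other case is the same with the signs exchanged. Among the vertices of $P$ of index $j$, let $X$ consist of those of sign $1$ anchored in $S$, and $X'$ of those of sign $-1$ anchored in $B\setminus S$.

A vertex with $Z(v)$ in a window lands in each cell of that window with probability $1/(4w+1)$. So Claim~\ref{options} gives the following for each $b\in B$ and each sign. In all but an $o(1)$ fraction of the cells, the expected number of vertices of that sign and index $j$ anchored at $b$ is at least $1/(\ell^3\theta D)$.

First reveal the cells, indices and anchors of the vertices of sign $-1$. All but an $o(1)$ fraction of the cells contain in expectation at least $a/(3\ell^3)$ vertices of $X'$. Call a cell \emph{rich} if it contains at least $a/(8\ell^3)$ of them. Apply Chernoff's bound to the union of each set of cells. It shows that at least $90\%$ of the cells are rich, except with probability $2^De^{-\Omega(n/\ell^3)}$.

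Next reveal the same data for the vertices of sign $1$. Except with probability $e^{-\Omega(|S|/(\theta\ell^3))}$, the rich cells contain at least $|S|/(\theta\ell^4)$ vertices of $X$. Keep at most $a/\ell^4$ of them in each cell. If the cells have the stated sizes, then $\Omega(|S|/(\theta\ell^8))$ vertices are kept.

Finally, go through the kept vertices, skipping any whose target is already known. Reveal the target of each. If it is the smaller member of a pair selected for $j$, reveal who holds the larger member. At least half of the kept vertices are processed, and each yields a $j$-arc entering $S$ with conditional probability $\Omega(\ell^{-2}\cdot\ell^{-3})$. So we obtain at least $K|S|$ such arcs, except with probability $e^{-\Omega(|S|/(\theta\ell^{13}))}$. There are at most $n^s$ sets of size $s$ and at most $2^{|B|}$ sets in all. The union bound applies, since $1/\theta\ge\ell^{20}$.
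\end{proof}

By the max-flow min-cut theorem, Claim~\ref{cuts} has the following consequence.
\begin{quote}
$(\dagger)$ Let $f:B\to\mathbb Z$ have sum $0$ and $|f|\le K$. Then for every $j$ there is a set of $j$-arcs in which each $b$ has in-degree minus out-degree equal to $f(b)$.
\end{quote}

\step{Step 5: Move the values close to their targets}

From now on each recolored edge receives a color that is free on it. No edge is recolored twice before Step~7, and adjacent edges never receive the same new color. So the coloring stays proper. Some further colors will be \emph{reserved} for anchors, and they are treated as new colors of these edges.

We first define the change $s(v)$ that we want to produce at $v$. Let $s(v)=0$ if $z(v)<2\eta$. Otherwise let
\[
s(v)=\begin{cases}
Y(v)-p(v)&\text{in the sparse case},\\
Y(v)-p(v)+\nu(Y(v))\mp6\lambda&\text{in the dense case},
\end{cases}
\]
with the upper sign for low vertices. These variables are independent, and $|s(v)|\le3wa$. Let $\bar s$ be $0$ in the sparse case, and the average of $\nu$ over $[0,aD]$ in the dense case. Let $\chi(v)$ be $0$ if $\min\{x_v,1-x_v\}\le\eta$, be $1$ if this minimum is at least $1.5\eta$, and be linear in between. Note that $s(v)=0$ whenever $\chi(v)<1$.

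Next we choose disjoint edge sets $F^+$ and $F^-$, whose colors can be raised and lowered, respectively, by about $g$.
\begin{itemize}
\item In the sparse case, let $f=\delta^{-20}$. Among the edges $uv$ with $|x_u+x_v-1|\le f/d$, put the unswitched ones in $F^+$ and the switched ones in $F^-$.
\item In the dense case, let $f=\lfloor D/40\rfloor$. Each of $F^+$ and $F^-$ consists of $f$ consecutive color classes of $\varphi_0$. If $D\ge10g$, take two disjoint intervals in $[D/4,3D/4]$. If $D<10g$, take the fixed colors $(M-g+f,M-g+2f]$ for $F^+$ and $(D+g-2f,D+g-f]$ for $F^-$.
\end{itemize}
For $e\in F^\pm$, all integers within $\delta^{-41}$ of $\varphi_1(e)\pm g$ are colors in a zone or in the gap.

Put $\chi^*(v)=\chi(v)$ in the sparse case and $\chi^*(v)=1$ in the dense case. W.o.p., for every $v$ with $\chi(v)>0$ and each $F\in\{F^+,F^-\}$,
\begin{equation}\label{avg}
\frac1f\sum_{uv\in F}\chi(u)=\chi^*(v)+\tO(\delta^{10}),\qquad
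\frac1f\sum_{uv\in F}\chi(u)s(u)=\bar s+o(\lambda).
\end{equation}
The first estimate follows from Claim~\ref{local}(a). The second average is within $\tO(wa/\sqrt f)=o(\lambda)$ of its mean, and the terms $Y(u)-p(u)$ have mean zero. This settles the sparse case. In the dense case, the terms $\mp6\lambda$ average to $o(\lambda)$ by Claim~\ref{local}(a). Moreover, for a uniformly random $F$-neighbor $u$ of $v$, we have $z(u)\ge5\eta$ with probability $1-O(\eta)$. On this event, Lemma~\ref{window}(ii) bounds the density of $Y(u)$ by $(1+\tO(w^{-1/2}))/(aD)$. So the law of $Y(u)$ is within total variation distance $\tO(\delta^{3/2})$ of the uniform law on $[0,aD]$. As $\nu=\tO(a)$, the second estimate follows.

Fix the choices of Steps~3 and~4 so that all their stated properties and~\eqref{avg} hold. Delete the half edges and the anchors from $F^\pm$; this preserves~\eqref{avg}. Select each remaining edge $uv\in F^\pm$ independently with probability
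\[
\frac{\chi(u)\chi(v)}{2fg}\Big(10wa\pm\big(s(u)+s(v)-\bar s\big)\Big),
\]
and plan to add $\pm g$ to its color. By~\eqref{avg}, the expected planned change at $v$ is $s(v)+o(\lambda)$. W.o.p., each vertex meets $O(wa/g)=O(\delta^{-13})$ selected edges, and its planned change is within $\tO(\sqrt{wag})=o(\lambda)$ of the mean. Fix such a selection.

In the sparse case we plan two more kinds of changes. Each half edge $e$ is to get the color $\varphi_0(e)+a/2$. The anchor of $v$ is to be raised by $a|1/2-x_v|-6\lambda$ if $v$ is low, and lowered by this amount if $v$ is high. These planned colors lie well inside the gap. The amounts are an odd function of $x_v-1/2$. So by Claim~\ref{local}(a), their total at a vertex of $B$ has mean $o(a)$. By Chernoff's bound, we may assume that the anchors were chosen so that this total is $\tO(a/\sqrt\theta)$.

We now carry out the plans. In the dense case, first reserve the color $\varphi_1(e)+\ve_vt_j$ for the anchor $e$ of each vertex $v$ of index $j$. Anchors with a common end in $B$ reserve different colors, because $\varphi_1$ is proper and the sets $W_{j,\ve}$ are disjoint. In both cases, then give each edge with a plan a new color within $2\delta^{-40}$ of the planned one. This can be done greedily by Claim~\ref{local}(b), as each vertex meets $O(\delta^{-13})$ such edges. In the sparse case, when the anchor of a vertex $v\in P$ of index $j$ gets the color $c$, choose $c$ so that the gap color $c+\ve_vt_j$ is also unused at both ends, and reserve that color.

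The rounding changes each value by $O(\delta^{-53})=o(\lambda)$. In the sparse case, no edge is recolored at a vertex with $Z'(v)=0$. Let $\rho(v)$ be $\tau(v)$ minus the present value of $v$. Claim~\ref{targets} gives the following, together with the mirror statements for high vertices.
\begin{enumerate}
\item[(R1)] If $v\in A$ is low and $x_v\ge7\eta$, then $5\lambda\le\rho(v)\le7\lambda$.
\item[(R2)] If $x_v<7\eta$, then $5\theta^2d\le\rho(v)\le\tO(a)$.
\item[(R3)] If $v\in B$, then $|\rho(v)|=\tO(\Lambda/\sqrt\theta)$.
\end{enumerate}

\step{Step 6: Give every vertex of $A$ its target}

Each low vertex $v$ will raise some of its edges to $B^-$ by a total amount $q(v)>0$. Each high vertex $v$ will lower some of its edges to $B^+$ by a total amount $-q(v)>0$. For $v\in A$ let $q(v)=\rho(v)$.

The sum of the colors over all vertices is even, so $\sum_v\rho(v)$ is even by the choice of the last target. Also $\sum_v|\rho(v)|=\tO(|B|\Lambda/\sqrt\theta)$ by (R1)--(R3). We can therefore choose integers $q(b)$, positive on $B^-$ and negative on $B^+$, such that
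\begin{equation}\label{quota}
5\lambda\le|q(b)|=\tO(\Lambda/\sqrt\theta)\qquad\text{and}\qquad 2\sum_vq(v)=\sum_v\rho(v).
\end{equation}

We describe the procedure for a low vertex $v$. Split $q(v)$ into $\lceil q(v)/(8\lambda)\rceil$ integer parts that are as equal as possible. Split each part $q'$ into two \emph{amounts} $t$ and $q'-t$, where $t$ is a uniformly random integer in $[q'/4,3q'/4]$. For an amount $t$, let
\[
\Gamma(t)=\{c\in[1,M]: M+\delta^{-41}\le c+t\le k-\delta^{-41}\}.
\]
This is an interval of $\Theta(\min\{t,r,d\})$ colors, all greater than $M-7\lambda$. For each amount $t$, choose uniformly at random an edge from $v$ to $B^-$ that has its color in $\Gamma(t)$ and is not yet \emph{used}. Here an edge is used if it is an anchor, has been recolored, or has been chosen before.

As long as no vertex meets more than $\delta^{-14}$ used edges, Claim~\ref{local}(a) gives $\Omega(\theta|\Gamma(t)|)$ candidates. A given color lies in $\Gamma(t)$ with probability $O(\min\{1,r/q'\})$. So each part chooses a given edge with conditional probability $O(1/(\theta\min\{q',d\}))$. We now count the edges chosen towards a vertex $b\in B^-$.
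\begin{itemize}
\item A vertex as in (R1) has one part, and only $O(\min\{\lambda,d\})$ edges at $b$ have a suitable color. These vertices choose $O(1/\theta)$ edges at $b$ in expectation.
\item The vertex $b$ has $O(\eta d)$ neighbors as in (R2), each with $\tO(a/\lambda)$ parts of size $\Omega(\theta^2d)$. They choose $o(1)$ edges at $b$ in expectation.
\item It has $O(\theta\min\{\lambda,d\})$ suitable edges to $B^-$, and each vertex there has $\tO(\theta^{-5/2})$ parts. These vertices choose $\tO(\theta^{-5/2})$ edges at $b$ in expectation.
\end{itemize}
By Chernoff's bound, w.o.p.\ each vertex of $B$ meets $\tO(\theta^{-5/2})$ chosen edges, and the limit $\delta^{-14}$ is never reached. Fix such an outcome.

Finally, go through the parts. Let $e_1$ and $e_2$ be the edges chosen for the amounts $t$ and $q'-t$. By Claim~\ref{local}(c), there is an $i$ with $0\le i\le\delta^{-40}$ such that we can raise $e_1$ by $t+i$ and $e_2$ by $q'-t-i$, using two different free colors that are not yet taken or reserved at their ends. Do so.

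Every vertex of $A$ now has its target as its value. For $b\in B$, let $e(b)$ be its target minus its value. Each chosen edge changed by $O(\lambda)$. So (R3) and~\eqref{quota} give
\[
|e(b)|=\tO(\Lambda/\sqrt\theta)\qquad\text{and}\qquad\sum_{b\in B}e(b)=0.
\]

\step{Step 7: Absorb the errors in $B$}

Consider a $j$-arc from $b'$ to $b$, arising from the anchors $vb$ and $v'b'$. To \emph{apply} it, give both anchors their reserved colors. This raises $vb$ by $t_j$ and lowers $v'b'$ by $t_j$. Thus $v$ and $v'$ exchange their values, $e(b)$ decreases by $t_j$, and $e(b')$ increases by $t_j$. Different arcs use different vertices of $P$. So any set of arcs can be applied, the coloring stays proper, and the set of values on $A$ does not change.

For $j=0,\ldots,J-1$ in turn, suppose that all $e(b)$ are divisible by $2^j$. Since their sum is zero, an even number of them are odd multiples of $2^j$. Let $f$ be $1$ on half of these vertices, $-1$ on the other half, and $0$ elsewhere. Apply the $j$-arcs given by $(\dagger)$. As $t_j$ is an odd multiple of $2^j$, all $e(b)$ become divisible by $2^{j+1}$. Each of them changes by at most $\Lambda$.

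After these $J$ rounds, $f=e/2^J$ is an integer function with sum zero, and $|f|=\tO(1/\sqrt\theta)\le K$. Apply the $J$-arcs given by $(\dagger)$. Now $e(b)=0$ for all $b\in B$. The values of the vertices of $G$ are exactly the $n$ distinct targets, so we have a sum-distinguishing edge-$k$-coloring. This proves Theorem~\ref{main}.\hfill$\square$

\end{document}
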